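\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\T{\mathbb T}
\newcommand\F{\mathscr F}
\newcommand\G{\mathscr G}
\newcommand\HH{\mathscr H}
\newcommand\X{\mathbf X}
\newcommand\Ind{\boldsymbol 1}
\newcommand\Dom{\mathcal D(\varphi)}
\newcommand{\kld}[2]{\mathbf d(#1\,\|\,#2)}
\newcommand{\tv}[2]{\mathbf d_{\mathrm{TV}}(#1,#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
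\numberwithin{equation}{section}

\begin{document}

\title{Optimal approximation of branching random walk Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ho and Maillard showed that the subcritical Gibbs measure of a branching random walk of depth $N$ can be sampled with specific relative entropy $\varepsilon$ in time $Ne^{O(1/\varepsilon)}$. For Gaussian increments, Lee and Wu later reached small total variation distance in polynomial time, with an unspecified exponent. What is the true cost of sampling?

We determine it up to constant factors. Let $\beta<\beta_c$ and let $\kappa$ be the tail exponent of the limit of the additive martingale. Then specific relative entropy $\varepsilon$ costs $\Theta(N\varepsilon^{-1/(\kappa-1)})$ queries, and a fixed accuracy in total variation costs $\Theta(N^{\kappa/(\kappa-1)})$. For Gaussian increments the last exponent is $1/(1-\beta^2/\beta_c^2)$. The upper bounds hold for general increments. The lower bounds hold for all algorithms in the Gaussian case, and for algorithms that do not skip generations in general.

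For $\beta\ge\beta_c$, we find the limit of the best total variation distance achievable in time $e^{z\sqrt N}$. At $\beta=\beta_c-N^{-\delta}$, we show that approximation in the sense of Ho and Maillard is possible in time $T_N$ if and only if $\log T_N\gg N^{\min(\delta,1/2)/2}$, which answers a question of theirs.

\paragraph{Keywords:} branching random walk; Gibbs measure; query complexity; rejection sampling.

\paragraph{MSC2020 subject classifications:} 68Q17, 60J80, 65C05, 82D30.
\end{abstract}

\section{Introduction}

In a branching random walk on the $d$-ary tree, every edge carries a random increment, and the position $X_v$ of a vertex $v$ is the sum of the increments between the root and $v$. The Gibbs measure at inverse temperature $\beta$ gives each vertex $v$ of generation $N$ a mass proportional to $e^{\beta X_v}$. We ask how many positions have to be read in order to sample from it approximately.

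This problem was posed by Addario-Berry and Maillard \cite{ABM} for the continuous random energy model (CREM), a time-inhomogeneous Gaussian version of the walk. Ho and Maillard \cite{HM} located its hardness threshold for the branching random walk at the critical point $\beta_c$. Their main theorem says that for $\beta<\beta_c$, sampling $M$ generations at a time by exhaustive search gives a Kullback--Leibler divergence $O(N/M)$. A divergence $\varepsilon N$ is thus reached in time $Ne^{O(1/\varepsilon)}$. For $\beta>\beta_c$ they proved a lower bound of the form $e^{z\sqrt N}$. Lee and Wu \cite{LW} then gave polynomial-time samplers in total variation for the CREM at high temperature.

The present work finds the optimal trade-off between time and accuracy for $\beta<\beta_c$. It is governed by the rare stretches along which a Gibbs path climbs unusually fast. Every accurate sampler has to discover enough of these stretches, and we construct one whose cost is of the same order as the cost of discovering them. The same ideas give sharp results at, above and near $\beta_c$.

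\subsection{Notations and main results}

Fix $d\ge2$ and let $\T$ be the $d$-ary tree with root $\varnothing$. We write $|v|$ for the depth of $v$, $u\le v$ if $u$ is an ancestor of $v$, and $\T_N$ for the set of vertices of depth at most $N$. The increments from a vertex to its children form a copy of a random vector $(Y_0,\dots,Y_{d-1})$, independently for different vertices. This defines $\X=(X_v)_{v\in\T}$, with $X_\varnothing=0$ and natural filtration $(\F_n)$. The \emph{Gaussian case} is that of iid standard Gaussian $Y_i$. We put $\X^v=(X_{vw}-X_v)_{w\in\T}$, and a superscript $v$ on a function of $\X$ means that it is evaluated at $\X^v$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the law of the increments and on the fixed parameters, but not on $N$ or on the accuracy $\varepsilon$.

\paragraph{Gibbs measures.}
Let $\varphi(\beta)=\log\E\sum_ie^{\beta Y_i}$ and $\Dom=\{\varphi<\infty\}$. Our standing hypothesis is that of \cite{HM}.

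\begin{assumption}\label{ass}
$0\in\Dom^\circ$.
\end{assumption}

The critical point is $\beta_c=\sup\{\beta\in\Dom^\circ:\beta\varphi'(\beta)<\varphi(\beta)\}$. Given $\beta$, set
\[
A_u=e^{\beta X_u-\varphi(\beta)|u|},\qquad W_n=\sum_{|u|=n}A_u,\qquad
\psi(p)=\log\E\sum_{|u|=1}A_u^p=\varphi(p\beta)-p\varphi(\beta).
\]
The Gibbs measure $\mu_{\beta,N}$ is the probability measure on $\{|v|=N\}$ proportional to $e^{\beta X_v}$. For $\beta\in\Dom$ it is given by $\mu_{\beta,N}(v)=A_v/W_N$.

\begin{definition}
Let $\beta\in[0,\beta_c)$. A number $p>1$ is \emph{admissible} if $p\beta\in\Dom^\circ$ and $\psi(p)\le0$. If an admissible number is a zero of $\psi$, we call it $\kappa$ and say that \emph{$\kappa$ exists}.
\end{definition}

The function $\psi$ is convex, with $\psi(1)=0$ and $\psi'(1)<0$. So admissible numbers always exist, $\psi<0$ on $(1,p)$ when $p$ is admissible, and $\kappa$ is the largest admissible number when it exists. In the Gaussian case, $\beta_c=\sqrt{2\log d}$ and $\kappa=\beta_c^2/\beta^2$ for all $\beta\in(0,\beta_c)$.

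\begin{fact}[\cite{Big,Gui}, {\cite[Theorems 2.1 and 2.2]{Liu00}}, {\cite[Theorem 2.4]{Liu01}}]\label{fact:W}
Let $\beta\in[0,\beta_c)$ and let $p$ be admissible. Then $W_n=\E[W_\infty\mid\F_n]$ for a positive random variable $W_\infty$ with $\PP(W_\infty>x)\le Cx^{-p}$. Moreover, $\sup_n\E W_n^{-s}<\infty$ for some $s>0$, and for every $s>0$ if $(-\infty,0]\subset\Dom$.
\end{fact}

In particular, $(\log W_n)$ is bounded in $L^q$ for every $q<\infty$.

\paragraph{Algorithms.}
We use the model of \cite{ABM,HM}. An algorithm queries vertices $v(0)=\varnothing,v(1),\dots$ of $\T_N$. Each query reveals the position of the vertex, and is chosen using the earlier answers and independent randomness. The \emph{running time} $\tau$ is a stopping time at which $|v(\tau)|=N$. The \emph{law of the output}, denoted by $\nu$, is the conditional law of $v(\tau)$ given $\X$. Algorithms may depend on $\beta$ and on the law of the increments. We call an algorithm \emph{local} if it queries a vertex only after having queried its parent.

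\paragraph{Approximation.}
For probability measures $P,Q$ on a finite set, we write
\[
\kld PQ=\sum_xP(x)\log\frac{P(x)}{Q(x)},\qquad \tv PQ=\sum_x(P(x)-Q(x))_+,
\]
and $H(Q)$ for the entropy of $Q$. As in \cite{HM}, an algorithm \emph{approximates} the Gibbs measure if $\kld\nu{\mu_{\beta,N}}/H(\mu_{\beta,N})\to0$ in probability as $N\to\infty$.

\paragraph{Main results.}
The first two theorems give matching bounds in the subcritical regime.

\begin{theorem}[Approximation bounds]\label{thm:upper}
Let $\beta\in[0,\beta_c)$, let $p$ be admissible, and let $0\le\gamma<s$, with $s$ as in Fact~\ref{fact:W}. There exists $C$ such that for all $N\ge1$ and $\varepsilon\in[N^{-1-\gamma},1]$, some local algorithm satisfies
\[
\E\tau\le CN\varepsilon^{-1/(p-1)},\qquad
\E\,\kld\nu{\mu_{\beta,N}}\le\varepsilon N,\qquad
\E\,\tv\nu{\mu_{\beta,N}}\le\varepsilon N.
\]
\end{theorem}

For fixed $\varepsilon$, one can also have a deterministic time bound and control of all moments of the divergence, as in \cite{HM}; see Remark~\ref{rem:fixed}.

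\begin{theorem}[Complexity lower bound]\label{thm:lower}
Let $\beta\in(0,\beta_c)$ and $\gamma\ge0$, and assume that $\kappa$ exists. There exist $c,\varepsilon_0>0$ such that the following holds for all large $N$ and all $\varepsilon\in[N^{-1-\gamma},\varepsilon_0]$. Consider a local algorithm or, in the Gaussian case, any algorithm. If
\[
\E\,\kld\nu{\mu_{\beta,N}}\le\varepsilon N\qquad\text{or}\qquad
\E\,\tv\nu{\mu_{\beta,N}}\le\varepsilon N\le\tfrac12,
\]
then $\E\tau\ge cN\varepsilon^{-1/(\kappa-1)}$. Moreover, $\E\,\tv\nu{\mu_{\beta,N}}\to1$ along any sequence of such algorithms with $N\to\infty$ and $\E\tau=o(N^{\kappa/(\kappa-1)})$.
\end{theorem}

\begin{corollary}[Complexity in total variation]
In the Gaussian case, let $\beta\in(0,\beta_c)$ and $\gamma>0$. Uniformly in $\delta\in[N^{-\gamma},1/2]$, the optimal expected running time subject to $\E\,\tv\nu{\mu_{\beta,N}}\le\delta$ is
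\[
\Theta\Big(N\,(N/\delta)^{\beta^2/(\beta_c^2-\beta^2)}\Big).
\]
For fixed $\delta\in(0,1)$, the optimal expected and worst-case running times are both $\Theta(N^{\kappa/(\kappa-1)})$. The last statement holds among local algorithms for general increments, whenever $\kappa$ exists.
\end{corollary}

\begin{proof}
Apply the two theorems with $p=\kappa$ and $\varepsilon=\delta/N$. For the worst case, take an algorithm of accuracy $\delta/2$, and after $2\E\tau/\delta$ queries let it walk down to an arbitrary leaf. By Markov's inequality, this adds at most $\delta/2$ to the error.
\end{proof}

In particular, the cost in the Gaussian case is subquadratic exactly when $\beta<\beta_c/\sqrt2$. For increments such that every $p>1$ is admissible, Theorem~\ref{thm:upper} gives time $N^{1+o(1)}$.

The next two theorems concern all algorithms and general increments. The first shows that the scale $e^{z\sqrt N}$ in the hardness result of \cite{HM} is the right one for total variation, and that it already appears at $\beta_c$.

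\begin{theorem}[Critical and supercritical regimes]\label{thm:crit}
Assume $\beta_c\in\Dom^\circ$ and set $\sigma^2=\beta_c^2\varphi''(\beta_c)$. Let $\beta\ge\beta_c$, and if $\beta>\beta_c$ assume that the increments are non-lattice. Let $(\mathfrak m_t)_{t\in[0,1]}$ be a Brownian meander if $\beta=\beta_c$ and a normalized Brownian excursion if $\beta>\beta_c$. Put $\mathfrak D=\max_{t\le t'}(\mathfrak m_t-\mathfrak m_{t'})$. Then for every $z>0$,
\[
\lim_{N\to\infty}\ \inf\Big\{\E\,\tv\nu{\mu_{\beta,N}}:\ \E\tau\le e^{z\sqrt N}\Big\}=\PP(\sigma\mathfrak D>z).
\]
\end{theorem}

The last theorem answers the second open question of \cite{HM} and confirms the transition at $\delta=1/2$ predicted there.

\begin{theorem}[Near-critical regime]\label{thm:near}
Assume $\beta_c\in\Dom^\circ$. Let $\delta\in(0,\infty]$, $\beta_N=\beta_c-N^{-\delta}$ (that is, $\beta_N=\beta_c$ if $\delta=\infty$) and $\alpha=\min(\delta,1/2)$. Given a sequence $(T_N)$, there is an algorithm approximating $\mu_{\beta_N,N}$ with $\E\tau\le T_N$ for large $N$ if and only if $N^{-\alpha/2}\log T_N\to\infty$.
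\end{theorem}

\subsection{Related work}

Ho \cite{Ho} extended the algorithm of \cite{HM} to the CREM and found the threshold for sampling with divergence $o(N)$. The work closest to ours is that of Lee and Wu \cite{LW}. They analyse a Markov chain on the tree, with running time $N^{O(1/(\beta_c-\beta))}$ for the Gaussian branching random walk, and a sequential sampler that searches exhaustively a logarithmic number of generations ahead. We borrow the idea of looking ahead, and Lemma~\ref{lem:env} is a counterpart, for the law of our algorithm, of their contiguity estimate for subtrees chosen by the Gibbs measure.

Sampling by a walk on a tree goes back to Sinclair and Jerrum \cite{SJ}. Hu and Shi \cite{HS} showed that the walk with conductances $A_u$ reaches depth $n^{1-1/\min(\kappa,2)+o(1)}$ in $n$ steps. This is our exponent when $\kappa\le2$, but the walk is never faster than diffusive. Golowich, Moitra and Rohatgi \cite{GMR} recently proved that nearly quadratic time is needed to sample from approximate counts in the worst case. Theorem~\ref{thm:upper} shows that there is no such barrier here when $\kappa>2$.

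Our sampler is built from two classical devices. One is the unbiased pruning of light particles, known as Russian roulette; see \cite{Gra} for its use with polymers. The other is to size-bias a particle system by its estimate of the partition function, as in particle Markov chain methods \cite{ADH} and in the perfect sampler of \cite{ACDR}.

Lower bounds obtained by forcing an algorithm to find a rare pattern appear in \cite{Pem,ABM,HM}. To get the exact order we count such patterns, and we bound what can be learnt by skipping generations. Theorem~\ref{thm:near} reflects the cost $\exp(\Theta(\varepsilon^{-1/2}))$ of near-optimal paths studied by Pemantle \cite{Pem}, a connection anticipated in \cite{HM}.

\paragraph{Outline.}
Section~\ref{sec:decomp} defines the algorithm and splits its error into local terms. Section~\ref{sec:moments} contains the moment bounds. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proven in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorems~\ref{thm:crit} and~\ref{thm:near} in Section~\ref{sec:crit}. Section~\ref{sec:open} lists open questions.

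\section{The algorithm and the decomposition of its error}\label{sec:decomp}

Fix integers $K\ge1$ and $1\le M<N$, and write $N=JM+m_0$ with $1\le m_0\le M$. We describe three procedures started at the root. Started at $v$, they use $\X^v$ instead of $\X$.

\paragraph{Trials.}
A \emph{trial} of depth $n$ assigns weights to vertices, beginning with $w_\varnothing=1$. If $|u|<n$ and $w_u>0$, it queries each child $x$ of $u$ and computes $w'=w_uA_x/A_u$. If $w'>1$ it sets $w_x=w'$. Otherwise $w_x$ is an independent Bernoulli variable of mean $w'$. Vertices that are not reached have weight zero. By induction,
\begin{equation}\label{eq:w}
\E[w_u\mid\X]=A_u,\qquad\text{and}\qquad w_u=\max_{x\le u}A_u/A_x\ge1\quad\text{if }w_u>0.
\end{equation}
With $Z_j=\sum_{|u|=j}w_u$, the trial makes at most $d\sum_{j<n}Z_j$ queries.

\paragraph{Clouds.}
Run a trial of depth $n$, and round each $w_u$ with $|u|=n$ to a neighbouring integer, at random and without bias. The \emph{cloud} of depth $n$ is the multiset with these multiplicities if their sum is at most $K$, and is empty otherwise. Its size is at most $2Z_n$. Let $a_u$ be the expected multiplicity of $u$ in a cloud of depth $M$, given $\X$, and let $a=\sum_{|u|=M}a_u$. These variables are $\F_M$-measurable, and
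\[
a_u\le A_u,\qquad a\le\min(K,W_M).
\]

\paragraph{Steps.}
A \emph{step with look-ahead} $m\in\{1,\dots,M\}$ consists of independent rounds. In a round, we draw a cloud of depth $M$, and then an independent cloud of depth $m$ from each of its elements, counted with multiplicity. The latter clouds contain $Z'$ elements in total. With probability $\min(1,Z'/K)$ the round is accepted, and the step ends by selecting one of these elements uniformly. If $JK$ rounds are rejected, the step \emph{fails}: it selects a uniform vertex of depth $M+m$ and queries the path to it.

\begin{center}
\begin{algorithm}[H]
\caption{Rejection sampling of clouds with look-ahead}\label{algo}
set $v_0=\varnothing$\;
\For{$k=0,\dots,J-2$}{
perform a step from $v_k$ with look-ahead $M$\;
let $v_{k+1}$ be the ancestor at depth $(k+1)M$ of the selected vertex\;}
perform a step from $v_{J-1}$ with look-ahead $m_0$\;
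output the selected vertex $v_J$
\end{algorithm}
\end{center}

The algorithm is local. For a step from the root, set
\[
b=\E[\min(Z',K)\mid\X],\qquad t=(1-b/K)^{JK},\qquad g(x)=\min(J,1/x).
\]
Given $\X$, a round is accepted with probability $b/K$. So the step fails with probability $t$ and has at most $Kg(b)$ rounds on average, and
\begin{equation}\label{eq:t}
t\le e^{-Jb},\qquad 1-t\le\min(1,Jb)=b\,g(b).
\end{equation}
Let $Z'_u$ count those of the $Z'$ elements that descend from $u$, where $|u|=M$. If $m=M$, then given $\X$ and given that the step does not fail, the selected vertex descends from $u$ with probability
\begin{equation}\label{eq:kernel}
\E[Z'_u\min(1,K/Z')\mid\X]/b\le a_ua^u/b.
\end{equation}
In the same way, for any $m$, a given vertex $x$ is selected with conditional probability at most $A_x/b$.

The factor $a^u$ in \eqref{eq:kernel} nearly cancels the normalization $b^u$ of the next step. To make use of this, put $\hat a=\max(a,1/J)$ and
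\[
\Lambda=\sum_{n\in\{M,M+m\}}d^{-n}\sum_{|u|=n}|\log A_u|,\qquad
\Psi=(1-t)\log^+\frac{\hat a}b+t\big(1+\log(JK)+\Lambda\big).
\]
The first term of $\Psi$ is zero if $b=0$. In $\Psi^{v_k}$, the look-ahead is that of the step from $v_k$.

\begin{proposition}\label{prop:decomp}
For Algorithm~\ref{algo}, both $\kld\nu{\mu_{\beta,N}}$ and $\tv\nu{\mu_{\beta,N}}$ are at most
\[
\log^+(W_N/\hat a)+\sum_{k<J}\E[\Psi^{v_k}\mid\X].
\]
\end{proposition}

\begin{proof}
Condition on $\X$ and write $\mu=\mu_{\beta,N}$. Then $(v_k)$ is a Markov chain. Its transition probability from $v_k$ to $v_{k+1}$ is $\pi_k=(1-t^{v_k})\pi'_k+t^{v_k}\pi''_k$, where $\pi_k'$ corresponds to success and $\pi''_k$ is uniform. Since $v_J$ determines the chain, $\nu(v_J)=\prod_k\pi_k$. With the convention $\hat a^{v_J}=1$, set
\[
r_k=\frac{A_{v_{k+1}}\hat a^{v_{k+1}}}{A_{v_k}\hat a^{v_k}},\qquad\text{so that}\qquad
\log\frac{\nu(v_J)}{\mu(v_J)}=\log\frac{W_N}{\hat a}+\sum_{k<J}\log\frac{\pi_k}{r_k}.
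\]
By \eqref{eq:kernel} and the sentence after it, $\pi'_k/r_k\le(\hat a/b)^{v_k}$. Also $\pi''_k/r_k\le JKA_{v_k}/A_{v_{k+1}}$. The convexity of $x\log x$ therefore gives $\sum_{v_{k+1}}\pi_k\log(\pi_k/r_k)\le\Psi^{v_k}$, which proves the bound on the divergence.

Next, let $\nu'(v_J)=\prod_k(1-t^{v_k})\pi'_k$ be the part of $\nu$ on which no step fails. Then
\[
\tv\nu\mu\le\sum_{k<J}\E[t^{v_k}\mid\X]+\sum_v\nu'(v)\log^+\frac{\nu'(v)}{\mu(v)}.
\]
The last logarithm is at most $\log^+(W_N/\hat a)+\sum_k\log^+(\hat a/b)^{v_k}$. In the $k$-th term of this sum we retain only the requirement that the step from $v_k$ succeeds. This yields the factor $1-t^{v_k}$ and completes the proof.
\end{proof}

\section{Some moment bounds}\label{sec:moments}

In this section and the next, $\beta<\beta_c$, $p$ is admissible, $0<\gamma<s$, $N$ is large, and
\begin{equation}\label{eq:param}
M=\lceil(\log N)^2\rceil,\qquad N\le K^{p-1}\le N^{1+\gamma},\qquad \eta=MK^{1-p}.
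\end{equation}
Thus $\eta\to0$, and every power of $M$ is eventually smaller than every positive power of $K$. We write $O(N^{-\infty})$ for a quantity, such as $e^{-cM}$, that is $O(N^{-j})$ for every $j$. Fix $r\in(1,\min(p,2))$, so that $\psi(r)<0$ and $\sup_n\E W_n^r<\infty$.

We recall the inequalities of von Bahr--Esseen \cite{vBE} and Burkholder--Rosenthal \cite{Bur,Ros}. For martingale differences $D_i$,
\begin{equation}\label{eq:mart}
\E\Big|\sum_iD_i\Big|^\ell\le C_\ell\sum_i\E|D_i|^\ell+C_\ell\Ind_{\ell>2}\,\E\Big(\sum_i\E[D_i^2\mid\text{past}]\Big)^{\ell/2},\qquad\ell\ge1.
\end{equation}
Let $q=2$ if $p<2$ and $q=p+1$ otherwise, so that $q/2<p<q$. Define
\[
\Phi(x)=\min(x,\,x^qK^{1-q}),\qquad x\ge0.
\]
This function is increasing, equals $x$ for $x\ge K$, and satisfies $\Phi(x+x')\le2^q(\Phi(x)+\Phi(x'))$. For independent non-negative variables $\xi_i$ we have
\begin{equation}\label{eq:orlicz}
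\E\Phi\Big(\sum_i\xi_i\Big)\le C\Phi\Big(\sum_i\E\xi_i\Big)+C\sum_i\E\Phi(\xi_i).
\end{equation}
Indeed, if $\sum\E\xi_i\ge K$ this follows from $\Phi(x)\le x$. Otherwise, use $\Phi(x)\le x$ for the sum of the $\xi_i\Ind_{\xi_i>K}$, and apply Rosenthal's inequality $\E(\sum\xi_i')^q\le C(\sum\E\xi_i')^q+C\sum\E\xi_i'^q$ to $\xi_i'=\xi_i\Ind_{\xi_i\le K}$.

\begin{lemma}\label{lem:Z}
Let $1\le n\le M$. Then $\E Z_n^\ell\le C_\ell M^{C_\ell}$ for $\ell\in[1,p)$, and $\E\Phi(Z_n)\le C\eta$.
\end{lemma}

\begin{proof}
Call $x$ a \emph{renewal vertex} if $|x|<n$ and $w_x=1$. The number $R$ of renewal vertices is at most $\sum_{j<n}Z_j$, so $\E R\le M$. For such a vertex, let $\mathcal L_x$ consist of the first vertex $u>x$ on each ray such that $A_u\le A_x$ or $|u|=n$. Strictly between $x$ and $\mathcal L_x$, the weights equal $A_u/A_x>1$. A vertex of $\mathcal L_x$ of depth less than $n$ has weight $0$ or $1$. Hence
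\[
Z_n=1+\sum_{x\text{ renewal}}D_x,\qquad D_x=\sum_{u\in\mathcal L_x}w_u-1.
\]
Examine the vertices $x$ in order of depth, and whenever $x$ is a renewal vertex, reveal the trial between $x$ and $\mathcal L_x$. When the turn of $x$ comes, we know whether it is a renewal vertex, and if it is, nothing about $\X^x$ has been revealed.

The variable $L=\sum_{u\in\mathcal L_x}A_u/A_x$ is the conditional expectation of $W^x_\infty$ given the increments up to $\mathcal L_x$. So $\E L=1$, and by Jensen's inequality and Fact~\ref{fact:W},
\begin{equation}\label{eq:tail}
\PP(L>2\lambda)\le\lambda^{-1}\E(W_\infty-\lambda)_+\le C\lambda^{-p}.
\end{equation}
Given $\X^x$, the variable $D_x+1$ has mean $L$, and it is at most $L$ plus a sum of independent Bernoulli variables of total mean at most $L$. Thus the $D_x$ are martingale differences, and Chernoff's bound gives $\PP(|D_x|>\lambda\mid\text{past})\le C\lambda^{-p}$.

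For $\ell<p$, \eqref{eq:mart} now yields $\E Z_n^\ell\le CM+C\Ind_{\ell>2}\E R^{\ell/2}$. Since $\|R\|_{\ell/2}\le\sum_{j<n}\|Z_j\|_{\ell/2}$ for $\ell>2$, the first claim follows by induction on $\lceil\log_2\ell\rceil$.

For the second claim, let $D'_x$ be the conditionally centred version of $D_x\Ind_{|D_x|\le K}$, and let $D''_x=D_x-D'_x$. The tail bound and \eqref{eq:mart} give
\[
\E\sum_x|D''_x|\le CMK^{1-p},\qquad
\E\Big|\sum_xD'_x\Big|^q\le CMK^{q-p}+C\Ind_{p\ge2}(\log K)^{q/2}\,\E R^{q/2}.
\]
As $q/2<p$, the last term is at most $CM^C\le CK^{q-p}$. Finally,
\[
\Phi(Z_n)\le CK^{1-q}\Big(1+\Big|\sum_xD_x'\Big|^q\Big)+C\sum_x|D_x''|.\qedhere
\]
\end{proof}

We turn to a round with any look-ahead $m\le M$. Set
\[
\bar b=\E[b\mid\F_M],\qquad b_{-u}=\E[\min(Z'-Z'_u,K)\mid\X]\quad(|u|=M).
\]
Note that $b_{-u}\le b$ and that $b_{-u}$ does not depend on $\X^u$.

\begin{lemma}\label{lem:b}
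There is a constant $c_0\in(0,1]$ such that:
\begin{enumerate}
\item $c_0a\le\bar b\le a$;
\item $\E[W_M-\bar b]\le C\eta$;
\item $\Delta=|b-\bar b|+\max_u(b-b_{-u})$ satisfies $\E\Delta^2\le e^{-cM}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_u$ be the multiplicities in the first cloud and $z\le K$ their sum. Let $\G$ be generated by $\F_M$ and this cloud. Given $\G$, the $Z'_u$ are independent. Given also $\X^u$, the variable $Z'_u$ is a sum of $\ell_u$ iid cloud sizes, each of mean at most $W^u_m$. By Lemma~\ref{lem:Z}, the size $\zeta$ of a cloud of any depth $n\le M$ satisfies
\begin{equation}\label{eq:zeta}
0\le1-\E\zeta\le\E\Phi(2Z_n)\le C\eta,\qquad\E\Phi(\zeta)\le C\eta,\qquad\E\zeta^r\le CM^C.
\end{equation}

1. By \eqref{eq:zeta}, $z/2\le\E[Z'\mid\G]\le z$. Since $\E[z\mid\F_M]=a$, we get $\bar b\le a$. Now apply Minkowski's inequality to the conditional mean of $Z'$ given $\G$ and $\X$, and \eqref{eq:mart} to the remainder. This gives
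\[
\E[Z'^r\mid\G]\le Cz^r+CzM^C\le CzK^{r-1}.
\]
For $B\ge1$ we have $B\min(Z',K)\ge Z'-Z'^r(BK)^{1-r}$. Taking $B$ to be a large constant, we obtain $\E[\min(Z',K)\mid\G]\ge c_0z$, and so $\bar b\ge c_0a$.

2. By \eqref{eq:zeta}, $\E[W_M-\bar b]=1-\E Z'+\E(Z'-K)_+\le C\eta+\E\Phi(Z')$. Apply \eqref{eq:orlicz} first to the sum over $u$, and then within each $Z'_u$. As $\E z\le1$, we get
\[
\E\Phi(Z')\le C\,\E\Phi(z)+C\,\E\sum_{|u|=M}\Phi(\ell_uW^u_m)+C\eta.
\]
The first term is at most $C\eta$. The bound \eqref{eq:tail} also holds for $W_m$, so
\[
\E[\Phi(\ell_uW_m^u)\mid\G]\le C\ell_u^p\int_0^\infty\Phi'(x)x^{-p}\,dx\le C\ell_u^pK^{1-p}.
\]
It remains to note that $\ell_u\le2w_u$ and that, by \eqref{eq:w},
\[
\E\sum_{|u|=M}w_u^p\le\E\sum_{|u|=M}\sum_{x\le u}A_x(A_u/A_x)^p=\sum_{j=0}^Me^{j\psi(p)}\le M+1.
\]

3. We have $0\le b-b_{-u}\le K\,\PP(\ell_u\ge1\mid\X)\le K\min(1,A_u)$. The Efron--Stein inequality, applied given $\F_M$ to the independent subtrees $\X^u$, yields
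\[
\E\Delta^2\le4\,\E\sum_u(b-b_{-u})^2\le4K^2\,\E\sum_{|u|=M}A_u^r=4K^2e^{M\psi(r)}\le e^{-cM}.\qedhere
\]
\end{proof}

We record two consequences. Put $y=1-\bar b/W_M\in[0,1]$ and $\theta=J^{-s}+\eta^{s/(1+s)}$. For any fixed $c>0$,
\begin{equation}\label{eq:theta}
\E y\le C\theta,\qquad\E e^{-cJa}\le C\theta.
\end{equation}
For the first bound, write $\E y\le\PP(W_M<x)+\E[W_My]/x\le Cx^s+C\eta/x$ and take $x=\eta^{1/(1+s)}$. For the second, note that $a\ge W_M/2$ when $y\le1/2$, so that $e^{-cJa}\le2y+C(JW_M)^{-s}$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\subsection{The subtrees visited by the algorithm}

Because of the look-ahead, $\X^{v_k}$ is not distributed as $\X$. The next lemma shows that its density is essentially at most a multiple of $a$. This factor compensates for the many rounds, of order $K/a$, that are needed when $a$ is small.

\begin{lemma}\label{lem:env}
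There are numbers $f_k\in[0,1]$ with $\sum_{k<J}f_k\le C$ such that, for all $k<J$ and all measurable $F\ge0$,
\[
\E F(\X^{v_k})\le\E[(Ca+f_k)F(\X)].
\]
\end{lemma}

\begin{proof}
The probabilities $\PP(v_k=v\mid\X)$ are $\F_{(k+1)M}$-measurable. Hence the law of $\X^{v_k}$ has an $\F_M$-measurable density $\varrho_k$ with respect to that of $\X$. We have $\varrho_0=1$ and we set $f_0=1$.

Let $k\le J-2$. By \eqref{eq:t} and \eqref{eq:kernel}, a step from the root with look-ahead $M$ leads to $u$ with probability at most
\[
a_ua^ug(b_{-u})+d^{-M}e^{-Jb_{-u}}.
\]
The subtree $\X^u$ is independent of $(\varrho_k,a_u,b_{-u})$. Multiplying by $\varrho_kF(\X^u)$, summing over $u$ and taking expectations, we find that $\varrho_{k+1}\le G_{k+1}a+f_{k+1}$, where
\[
G_{k+1}=\E\Big[\varrho_k\sum_ua_ug(b_{-u})\Big],\qquad
f_{k+1}=\E\Big[\varrho_k\,d^{-M}\sum_ue^{-Jb_{-u}}\Big].
\]
Since $\E\varrho_k=1$, we have $G_{k+1}\le JK$ and $f_{k+1}\le1$. So all the densities are bounded by $JK^2+1$.

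The functions $g$ and $x\mapsto e^{-Jx}$ are $J^2$-Lipschitz on $[0,\infty)$, and $|b_{-u}-\bar b|\le\Delta$. By Lemma~\ref{lem:b}, we may therefore replace $b_{-u}$ by $\bar b\ge c_0a$ in both expectations, at a cost $O(N^{-\infty})$. This gives $G_{k+1}\le1/c_0+1$ for all $k$, and then
\[
f_{k+1}\le\E[(Ca+f_k)e^{-c_0Ja}]+O(N^{-\infty})\le C/J+f_k/2,
\]
by \eqref{eq:theta} and because $\theta\to0$. Thus $f_k\le2^{-k}+C/J$.
\end{proof}

\subsection{Running time and error}

\begin{proposition}\label{prop:main}
Under \eqref{eq:param}, Algorithm~\ref{algo} has $\E\tau\le CNK$, and both $\E\,\kld\nu{\mu_{\beta,N}}$ and $\E\,\tv\nu{\mu_{\beta,N}}$ are at most $CNK^{1-p}$.
\end{proposition}

\begin{proof}
\emph{Running time.} Given $\X$, a round from the root makes on average at most $\chi=d\sum_{j<2M}W_j$ queries, and $\|\chi\|_r\le CM$. By Wald's identity, a step makes on average at most $Kg(b)\chi+2M$ queries. Lemma~\ref{lem:b} gives $a\,g(b)\le1/c_0+\min(JK,J^2K\Delta)$, and the last term is $O(N^{-\infty})$ in $L^{r/(r-1)}$. Hence $\E[a\,g(b)\chi]\le CM$ by H\"older's inequality. Using $g\le J$ and Lemma~\ref{lem:env}, we obtain
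\[
\E\tau\le CN+CK\sum_{k<J}(M+f_kJM)\le CNK.
\]

\emph{The terms $\Psi^{v_k}$.} By \eqref{eq:t},
\begin{equation}\label{eq:crude}
(1-t)\log^+(\hat a/b)\le\log(J\hat a)+\min(1,Jb)\log^+\frac1{Jb}\le\log(J\hat a)+1.
\end{equation}
In particular $\Psi\le CM+\Lambda$. By Assumption~\ref{ass} and Jensen's inequality, $\E e^{c\Lambda}\le e^{CM}$. So for suitable constants, the event $\mathcal A=\{\Delta\le e^{-cM},\ \Lambda\le CM\}$ has probability $1-O(N^{-\infty})$, and $\E[(a+1)\Psi\Ind_{\mathcal A^c}]=O(N^{-\infty})$.

On $\mathcal A$ we have $t\le2e^{-c_0Ja}$. If moreover $a\ge1/J$, then $\hat a=a$ and $b\ge c_0a/2$, so that
\[
\log^+(\hat a/b)\le C(a-\bar b+\Delta)/a\le Cy+O(N^{-\infty}).
\]
If instead $a<1/J$, then \eqref{eq:crude} is at most $1\le e\cdot e^{-c_0Ja}$. In both cases
\[
\Psi\le Cy+CMe^{-c_0Ja}+O(N^{-\infty})\qquad\text{on }\mathcal A.
\]
Now $\E[ay]\le\E[W_My]\le C\eta$, and $ae^{-c_0Ja}\le CJ^{-1}e^{-c_0Ja/2}$. Lemma~\ref{lem:env} and \eqref{eq:theta} give
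\[
\sum_{k<J}\E\Psi^{v_k}\le C\sum_{k<J}\big(\eta+M\theta/J+f_kM\theta\big)\le C(J\eta+M\theta).
\]

\emph{The initial term.} If $y\le1/2$, then $\log^+(W_M/\hat a)\le-\log(1-y)\le2y$. In all cases $\log^+(W_M/\hat a)\le\log J+W_M$. As $\log^+$ is $1$-Lipschitz,
\[
\log^+(W_N/\hat a)\le J|W_N-W_M|+2y(1+\log J+W_M).
\]
Applying \eqref{eq:mart} to $W_N-W_M=\sum_{|u|=M}A_u(W^u_{N-M}-1)$ gives $\E|W_N-W_M|^r\le Ce^{M\psi(r)}$. Hence $\E\log^+(W_N/\hat a)\le C(\eta+M\theta)$.

By Proposition~\ref{prop:decomp}, both errors are at most $C(J\eta+M\theta)$. We have $J\eta\le NK^{1-p}$. Since $\gamma<s$, we also have
\[
MJ^{-s}\le CN^{-\gamma}\le CNK^{1-p},\qquad
M\eta^{s/(1+s)}\le M^2K^{1-p}N^{(1+\gamma)/(1+s)}\le CNK^{1-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use Proposition~\ref{prop:main} with some $\gamma'\in(\gamma,s)$ in place of $\gamma$. Let $n=\lceil B/\varepsilon\rceil$, where $B$ is a large constant. For bounded $N$ we can query all of $\T_N$ and sample exactly, so let $N$ be large.

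If $N<n$, take $K=\lceil n^{1/(p-1)}\rceil$. Then $N\le K^{p-1}\le N^{1+\gamma'}$, the running time is as claimed, and both errors are at most $CN/n\le\varepsilon N$.

If $N\ge n$, then $\varepsilon N\ge1$ and only the divergence needs a bound. We renormalize as in \cite{HM}. Cut the $N$ generations into at most $N/n$ pieces of lengths $n_i\in[n,2n)$. Cross them in turn by independent runs of Algorithm~\ref{algo}, with depth $n_i$ and $K=\lceil n_i^{1/(p-1)}\rceil$. Each run starts in an unexplored subtree, so $\E\tau\le CNn^{1/(p-1)}$. Let $\nu_i$ be the law of the output of run $i$, and let $\Xi_i=\sum_u\nu_i(u)\log(\nu_i(u)/A_u)$, computed in the subtree where that run takes place. The chain rule gives
\begin{equation}\label{eq:chain}
\kld\nu{\mu_{\beta,N}}=\log W_N+\E\Big[\sum_i\Xi_i\Bigm|\X\Big].
\end{equation}
By Proposition~\ref{prop:main}, $\E\Xi_i\le C-\E\log W_{n_i}\le C$. Since $\E\log W_N\le0$, the expected divergence is at most $CN/n\le\varepsilon N$.
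\end{proof}

\begin{remark}\label{rem:fixed}
Fix $\varepsilon$ and let $N\to\infty$. The $\Xi_i$ are independent with bounded moments of every order, so \eqref{eq:chain} gives $\limsup N^{-1}\|\kld\nu{\mu_{\beta,N}}\|_\ell\le\varepsilon$ for every $\ell\ge1$. The same holds with the deterministic bound $\tau\le CN\varepsilon^{-1/(p-1)}$ for large $N$. Indeed, once the time spent exceeds twice our bound on its mean, cross the remaining pieces along uniform paths. The running times of the pieces are independent and bounded, so this happens with probability $o(1)$. Since conditioning reduces entropy, \eqref{eq:chain} remains true as an upper bound, with $\nu_i$ the law actually used for piece $i$. By H\"older's inequality, its right side changes by $o(N)$ in $L^\ell$.
\end{remark}

\section{Proof of the lower bound (Theorem~\ref{thm:lower})}\label{sec:lower}

For $h>0$, an \emph{$h$-rise} is the path from a vertex $x$ to a descendant $u$ such that $A_u\ge e^hA_x$. We show that an algorithm finds $O(e^{-\kappa h})$ rises per query, whereas a Gibbs path contains at least of order $e^{-(\kappa-1)h}$ rises per generation.

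\subsection{Rises found by an algorithm}

Since $\psi(\kappa)=0$, the sums $\sum_{|u|=n}A_u^\kappa$ form a martingale of mean one. By Doob's inequality,
\begin{equation}\label{eq:doob}
\PP(\exists u:\ A_u^\kappa\ge\lambda)\le1/\lambda,\qquad\lambda>0.
\end{equation}
Let $R_h(v)$ be the largest number of vertex-disjoint $h$-rises on the path to $v$ that avoid the root.

\begin{lemma}\label{lem:find}
For the algorithms of Theorem~\ref{thm:lower}, $\E R_h(v(\tau))\le C(\E\tau+N)e^{-\kappa h}$.
\end{lemma}

\begin{proof}
Call a vertex \emph{known} once it has been queried. The \emph{spanned tree} consists of the known vertices and their ancestors. We modify the algorithm as follows. Before querying $v$, it queries the last ancestor of $v$ in the spanned tree. At the end, it queries all ancestors of its output. Queries of known vertices are skipped. Let $y_1,\dots,y_{\tau'}$ be the resulting queries; then $\tau'$ is bounded and $\tau'\le2\tau+N$. Let $\HH_k$ be generated by the first $k$ answers and all the auxiliary randomness. Both $y_k$ and the event $\{k\le\tau'\}$ are $\HH_{k-1}$-measurable.

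Let $E_k$ be the event that some $h$-rise contains $y_k$ and no vertex known before time $k$. Disjoint rises on the output path are first hit by different queries, so
\begin{equation}\label{eq:charge}
\E R_h(v(\tau))\le\E\sum_{k\le\tau'}\PP(E_k\mid\HH_{k-1}).
\end{equation}
If the algorithm is local, such a rise must start at $y_k$, and $\X^{y_k}$ is independent of $\HH_{k-1}$. By \eqref{eq:doob}, each term is at most $e^{-\kappa h}$, and we are done.

Now consider any algorithm in the Gaussian case. By our modification, all leaves and branch points of the spanned tree are known. The known vertices therefore cut it into paths, which we call \emph{segments}. The query $y_k$ either splits a segment or creates a new one; denote that segment by $\Gamma_k$. Given $\HH_k$, the increments are independent standard Gaussians conditioned on their sums over the segments.

Put $\beta'=\kappa\beta$. For the path $I$ from a vertex $x$ to a descendant $x'$, with $|I|\ge0$ edges, define
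\[
L_I(k)=\E\big[e^{\beta'(X_{x'}-X_x)-\beta'^2|I|/2}\bigm|\HH_k\big].
\]
As $\kappa\varphi(\beta)=\log d+\beta'^2/2$, we have $\E[(A_{x'}/A_x)^\kappa\mid\HH_k]=d^{-|I|}L_I(k)$. Let $\mathcal J_k$ be the set of subpaths of $\Gamma_k$ that contain $y_k$ and no vertex known before time $k$. It has at most $j+1$ elements of length $j$. A rise as in $E_k$ consists of some $I\in\mathcal J_k$, followed by a possibly empty path outside the spanned tree. The increments there are independent of $\HH_{k-1}$ and of the increments on $\Gamma_k$. Applying \eqref{eq:doob} to them gives
\begin{equation}\label{eq:Ek}
\PP(E_k\mid\HH_{k-1})\le e^{-\kappa h}\sum_{I\in\mathcal J_k}d^{-|I|}L_I(k-1).
\end{equation}

The algorithm may favour segments on which the $L_I$ are large. We control this with a potential. Let $f(x)=x-1-\log x\ge0$ and
\[
U_k=\sum_Id^{-|I|}f(L_I(k)),
\]
where $I$ runs over the paths in the spanned tree at time $k$ that contain no known vertex. The new information in the $k$-th answer is the scalar product $G$ of the increments with an $\HH_{k-1}$-measurable unit vector $\mathbf e$ supported on the edges of $\Gamma_k$. Here $G$ is standard Gaussian and independent of $\HH_{k-1}$. With $c_I=\beta'\langle\Ind_I,\mathbf e\rangle$ we have $L_I(k)=L_I(k-1)e^{c_IG-c_I^2/2}$, and so
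\[
\E[f(L_I(k))\mid\HH_{k-1}]=f(L_I(k-1))+c_I^2/2.
\]
By the Cauchy--Schwarz inequality, the sum of $c_I^2$ over the subpaths of $\Gamma_k$ of length $j$ is at most $\beta'^2j^2$. If $\Gamma_k$ is new, its subpaths have $f(L_I(k-1))=f(1)=0$. If $\Gamma_k$ is split, the paths of $\mathcal J_k$ leave the sum defining $U$. In both cases
\[
\E[U_k\mid\HH_{k-1}]\le U_{k-1}-\sum_{I\in\mathcal J_k}d^{-|I|}f(L_I(k-1))+\frac{\beta'^2}2\sum_{j\ge1}j^2d^{-j}.
\]
Since $U_0=0$ and $U_{\tau'}\ge0$, summing over $k\le\tau'$ gives
\[
\E\sum_{k\le\tau'}\sum_{I\in\mathcal J_k}d^{-|I|}f(L_I(k-1))\le C\,\E\tau'.
\]
Finally, $x\le2f(x)+2$ and $\sum_{I\in\mathcal J_k}d^{-|I|}\le4$. The lemma follows from \eqref{eq:charge} and \eqref{eq:Ek}.
\end{proof}

\subsection{Rises on a Gibbs path}

Let $(S_j)$ be the random walk started at $0$ whose step law is given by $\E F(S_1)=\E\sum_{|u|=1}A_uF(\log A_u)$. Writing $v[j]$ for the ancestor of $v$ at depth $j$, the many-to-one formula reads
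\begin{equation}\label{eq:m21}
\E\sum_{|v|=n}A_vF(\log A_{v[1]},\dots,\log A_{v[n]})=\E F(S_1,\dots,S_n).
\end{equation}

\begin{lemma}\label{lem:walk}
There are $B_0,c>0$ such that for all large $h$, with $m=\lceil B_0h\rceil$,
\[
\PP(S_j-S_i\ge h\text{ for some }0\le i<j\le2m)\ge cme^{-(\kappa-1)h}.
\]
\end{lemma}

\begin{proof}
Let $T_-=\inf\{j\ge1:S_j\le0\}$ and $T_h=\inf\{j:S_j\ge h\}$. The walk has drift $\psi'(1)<0$, so $\E T_-<\infty$. Tilting by the martingale $e^{(\kappa-1)S_j}$ produces a walk with drift $\psi'(\kappa)>0$ and finite variance. For the tilted walk, $T_-=\infty$ with positive probability, $T_h/h$ converges, and the overshoots $S_{T_h}-h$ are tight. So if $B_0$ is large, the tilted probability of $\{T_h<T_-,\ T_h\le m,\ S_{T_h}\le h+B_0\}$ is bounded below. Undoing the tilt, we see that $\rho=\PP(T_h<T_-,\ T_h\le m)$ satisfies
\[
ce^{-(\kappa-1)h}\le\rho\le e^{-(\kappa-1)h}.
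\]
Cut the walk into iid cycles at its weak descending ladder times. Call a cycle successful if it gains $h$ within $m$ steps, which has probability $\rho$. Consider the event that the first $i$ cycles are unsuccessful and have total length at most $m$, and that the next one is successful. Its probability is at least $(1-i\rho-i\E T_-/m)\rho$, which is at least $\rho/2$ for $0\le i\le cm$. These events are disjoint, and each implies the event in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\mu=\mu_{\beta,N}$ and $n=\lfloor N/2\rfloor$. Let $h=O(\log N)$ be large enough for Lemma~\ref{lem:walk}. Place as many disjoint windows of $2m+1$ consecutive generations as possible in $\{n+1,\dots,N\}$. Let $F(v)\le R_h(v)$ be the number of windows in which the path to $v$ contains an $h$-rise. The corresponding count for $S$ is binomial, with mean at least
\[
\lambda=c_1Ne^{-(\kappa-1)h}
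\]
for some constant $c_1>0$. By \eqref{eq:m21},
\begin{equation}\label{eq:ann}
\bar q:=\E\sum_{|v|=N}A_v\Ind_{F(v)=0}\le e^{-\lambda},\qquad\E\sum_{|v|=N}A_ve^{-F(v)}\le e^{-\lambda/2}.
\end{equation}

We can write $W_N(\mu(F=0)-\bar q)=\sum_{|u|=n}A_u\xi_u$, where the $\xi_u$ are iid, centred, independent of $\F_n$, and satisfy $|\xi_u|\le W^u_{N-n}$. By \eqref{eq:mart}, this sum is $O(e^{-cN})$ in $L^r$ for $r\in(1,\min(\kappa,2))$. Since $\PP(W_N<x)\le Cx^s$, we deduce that $\E\mu(F\ge1)\ge1-e^{-\lambda}-Ce^{-cN}$. Therefore
\begin{equation}\label{eq:tvlow}
\E\,\tv\nu\mu\ge1-e^{-\lambda}-Ce^{-cN}-\E\nu(F).
\end{equation}

For the divergence, the variational formula gives $\kld\nu\mu\ge-\log\mu(e^{-F})-\nu(F)$. By \eqref{eq:ann} and Jensen's inequality, $-\E\log\mu(e^{-F})\ge\lambda/2+\E\log W_N\ge\lambda/2-C$. We also have $-\log\mu(e^{-F})\ge\mu(F\ge1)/2$. Use the first bound for large $\lambda$ and the second otherwise. As $\lambda\ge N^{-C}$, we get for large $N$ that
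\begin{equation}\label{eq:kllow}
\E\,\kld\nu\mu\ge c_2\lambda-\E\nu(F),
\end{equation}
where $c_2>0$ depends only on $\beta$ and the law of the increments.

Now choose $h$ so that $\lambda=\max(3,2/c_2)\,\varepsilon N$. This choice is allowed if $\varepsilon_0$ is small. Note that $1-e^{-3x}\ge3x/2$ for $x\in[0,1/2]$. So under either hypothesis of the theorem, \eqref{eq:tvlow} or \eqref{eq:kllow} forces $\E\nu(F)\ge\varepsilon N/4$. Lemma~\ref{lem:find} then gives
\[
\varepsilon N/4\le C(\E\tau+N)\,\varepsilon^{\kappa/(\kappa-1)},
\]
which is the first claim once $\varepsilon_0$ is small enough.

For the second claim, choose $h$ so that $\lambda$ equals an arbitrary constant. Then $\E\nu(F)\to0$ by Lemma~\ref{lem:find}, and \eqref{eq:tvlow} shows that the lower limit of $\E\,\tv\nu\mu$ is at least $1-e^{-\lambda}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:crit} and~\ref{thm:near}}\label{sec:crit}

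Assume $\beta_c\in\Dom^\circ$. In this section, $A_u$, $\psi$ and $S$ refer to the parameter $\beta_c$. Put $V_u=-\log A_u$ and $\mathcal Z(\vartheta)=\sum_{|u|=N}e^{-\vartheta V_u}$, so that $\mu_{\vartheta\beta_c,N}(u)=e^{-\vartheta V_u}/\mathcal Z(\vartheta)$. The walk $S$ is centred with variance $\sigma^2>0$, and $\psi(\vartheta)\sim\sigma^2(1-\vartheta)^2/2$ as $\vartheta\to1$. We use the following known results.

\begin{fact}\label{fact:crit}\
\begin{enumerate}
\item \cite{Mad,CMM} In the setting of Theorem~\ref{thm:crit}, if $v$ is sampled from $\mu_{\beta,N}$, then $(V_{v[\lfloor tN\rfloor]}/\sqrt N)_{t\in[0,1]}$ converges in law to $\sigma\mathfrak m$.
\item \cite{AS}, \cite[Theorem 1.1]{Pain} Let $\vartheta_N\le1$ tend to $1$. If $\sqrt N(1-\vartheta_N)$ has a finite limit, then $\sqrt N\mathcal Z(\vartheta_N)$ converges in probability to a positive finite random variable. If it tends to infinity, the same holds for $(1-\vartheta_N)^{-1}e^{-N\psi(\vartheta_N)}\mathcal Z(\vartheta_N)$. Moreover, $\mu_{\beta_c,N}(V)/\sqrt N\to\sigma\sqrt{\pi/2}$ in probability.
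\item \cite{FZ,FHS} Almost surely, $n^{-1/3}\min_{|u|=n}\max_{x\le u}V_x\to(3\pi^2\sigma^2/2)^{1/3}$.
\end{enumerate}
\end{fact}

Call a leaf $v$ \emph{$h$-tame} if $V_x-V_u\le h$ for all $x\le u\le v$. Any algorithm becomes local if it queries all the ancestors of each query, which multiplies its running time by at most $N$. The bound \eqref{eq:doob} holds with $1$ in place of $\kappa$. Applying it to the subtrees of the root and of each newly queried vertex, we get
\begin{equation}\label{eq:tame}
\PP(v(\tau)\text{ is not $h$-tame})\le(1+N\E\tau)e^{-h}.
\end{equation}
In the other direction, each generation contains on average at most $e^h$ vertices with $V_u\le h$. Hence the set
\[
\mathcal B_h=\{u\in\T_N:\ V_x\le h\text{ for all }x\le u\}
\]
can be explored completely with at most $dNe^h$ queries on average.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write $\mu=\mu_{\beta,N}$. The law of $\mathfrak D$ has no atoms. For the excursion, $\mathfrak D$ is the maximum and this is classical. For the meander, $\mathfrak D$ is almost surely attained within $[1/j,1]$ for some $j$. The law of the increments on this interval is absolutely continuous with respect to Wiener measure, under which the same functional has no atoms by L\'evy's theorem. By Fact~\ref{fact:crit}, for every $z'>0$ and $h=z'\sqrt N$,
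\begin{equation}\label{eq:limit}
\E\mu(\text{not $h$-tame})\to\PP(\sigma\mathfrak D>z').
\end{equation}
The lower bound follows from \eqref{eq:tame} and \eqref{eq:limit} on letting $z'\downarrow z$. For the upper bound we take $z'<z$ and finally let $z'\uparrow z$.

If $\beta>\beta_c$, explore $\mathcal B_h$ and sample from $\mu$ conditioned on $\mathcal B_h$; output any leaf if $\mathcal B_h$ contains none. The error is at most $\mu(\mathcal B_h^c)$, whose mean tends to $\PP(\sigma\max\mathfrak m>z')=\PP(\sigma\mathfrak D>z')$.

If $\beta=\beta_c$, let $K=\lceil e^{z''\sqrt N}\rceil$ with $z'<z''<z$. Run a trial of depth $N$ in which vertices of weight larger than $e^h$ are discarded, and let $Z$ be the total weight left at depth $N$. Accept with probability $\min(1,Z/K)$, and in that case output a leaf chosen in proportion to its weight. Repeat up to $NK$ times, and output any leaf if all attempts are rejected. The expected running time is $O(N^2K)=o(e^{z\sqrt N})$.

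By \eqref{eq:w}, a leaf $u$ has conditional mean weight $A_u$ if it is $h$-tame, and weight zero otherwise. Let $b_u=\E[w_u\min(1,K/Z)\mid\X]\le A_u$. Then
\[
b:=\sum_{|u|=N}b_u=\mathcal Z(1)\,\mu(\text{$h$-tame})-\E[(Z-K)_+\mid\X].
\]
Both $\nu(u)$ and $\mu(u)$ are at least $(1-e^{-Nb})b_u/\mathcal Z(1)$. Since $be^{-Nb}\le1/N$,
\begin{equation}\label{eq:crittv}
\tv\nu\mu\le\mu(\text{not $h$-tame})+\frac{\E[(Z-K)_+\mid\X]+1/N}{\mathcal Z(1)}.
\end{equation}
Choose $r\in(1,2]$ with $r\beta_c\in\Dom$. Adding the discarded weights to $Z$ gives $1$ plus a sum of martingale differences, one for each vertex $u$ whose children are queried. The difference at $u$ is bounded by $w_u(W^u_1+d+1)$, where $w_u\le e^h$. So \eqref{eq:mart} yields $\E Z^r\le CNe^{(r-1)h}$, and $\E(Z-K)_+\le K^{1-r}\E Z^r\le e^{-c\sqrt N}$. As $\mathcal Z(1)$ is of order $N^{-1/2}$, the last term of \eqref{eq:crittv} tends to zero in probability. Since $\tv\nu\mu\le1$, we conclude by \eqref{eq:limit}.
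\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Write $\mu=\mu_{\beta_N,N}$, $\vartheta=\beta_N/\beta_c$ and $x=1-\vartheta$. By Fact~\ref{fact:crit}, with high probability,
\begin{equation}\label{eq:logZ}
-\log N\le\log\mathcal Z(\vartheta)\le o(N^{1-\alpha}).
\end{equation}

\emph{The entropy.} We claim that $H(\mu)/N^{1-\alpha}$ and its inverse are tight. We have $H(\mu)=\vartheta\mu(V)+\log\mathcal Z(\vartheta)$, and $-\mu(V)$ is the derivative at $\vartheta$ of the convex function $\log\mathcal Z$. If $\delta<1/2$, then $\log\mathcal Z(1-jx)/(Nx^2)\to j^2\sigma^2/2$ in probability for $j=0,1,2$. By convexity, $\mu(V)$ is of order $Nx$. If $\delta\ge1/2$, then $x\le x'=N^{-1/2}/\beta_c$, and convexity gives
\[
\mu_{\beta_c,N}(V)\le\mu(V)\le\frac1{x'}\log\frac{\mathcal Z(1-2x')}{\mathcal Z(1-x')}.
\]
By Fact~\ref{fact:crit}, $\mu(V)$ is then of order $\sqrt N$. Together with \eqref{eq:logZ}, this proves the claim.

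\emph{Necessity.} Suppose that $\E\tau\le\exp(BN^{\alpha/2})$ along a subsequence, with $B\ge1$. Let $h=2BN^{\alpha/2}$ and let $\mathcal T$ be the set of $h$-tame leaves. By \eqref{eq:tame}, $\nu(\mathcal T)\to1$ in probability. On a tame path, $\log A$ gains at most $h$ in each stretch of $n=\lceil h^2\rceil$ generations. By \eqref{eq:m21}, the Cauchy--Schwarz inequality and the central limit theorem,
\[
\E\sum_{v\in\mathcal T}e^{-\vartheta V_v}\le e^{N\psi(1-2x)/2}\,\PP(S_n\le h)^{\lfloor N/n\rfloor/2}\le\exp\big(CN^{1-2\alpha}-cN/h^2\big).
\]
Markov's inequality and \eqref{eq:logZ} now give $\mu(\mathcal T)\le\exp(-c_BN^{1-\alpha})$ with high probability, for some $c_B>0$. Since $\kld\nu\mu\ge\nu(\mathcal T)\log(1/\mu(\mathcal T))-\log2$, the ratio $\kld\nu\mu/H(\mu)$ does not tend to zero in probability.

\emph{Sufficiency.} Choose $h$ with $N^{\alpha/2}\ll h\ll\min(\log T_N,N^{1/3})$. Cut the generations into pieces of lengths between $n=\lceil h^3\rceil$ and $2n$, and put $k=\lceil\log N\rceil$. To cross a piece from the current vertex, first query its descendants in the next $k$ generations. From each of the $d^k$ vertices $u$ so reached, explore $\mathcal B^u_{Bh}$ down to the end of the piece. Move to the first vertex found there, or to a fixed descendant at that depth if none is found. The expected running time is at most $N^Ce^{Bh}\le T_N$.

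By Fact~\ref{fact:crit}, if the constant $B$ is large, each of the $d^k$ independent explorations reaches the end of the piece with probability at least $1/2$. By Assumption~\ref{ass} and a union bound, with probability at least $1-N^{-2}$, $V$ increases by at most $Ck$ along every path through the first $k$ generations of the piece. So with high probability all pieces are crossed successfully, and the output satisfies
\[
V_{v(\tau)}\le C(N/n)(h+k)=O(N/h^2)=o(N^{1-\alpha}).
\]
The algorithm is deterministic, so $\kld\nu\mu=\vartheta V_{v(\tau)}+\log\mathcal Z(\vartheta)$. By \eqref{eq:logZ} and the entropy estimate, this is $o(H(\mu))$ in probability.
\end{proof}

\section{Open questions and further directions}\label{sec:open}

\begin{enumerate}
\item For non-Gaussian increments, Theorem~\ref{thm:lower} covers only local algorithms. For some laws, a single position determines the multiset of increments along its path, so skipping generations might help. For which laws does Lemma~\ref{lem:find} hold for all algorithms?

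\item It can happen that $p\beta$ reaches the boundary of $\Dom$ before $\psi$ returns to zero. Theorem~\ref{thm:upper} still applies, but we have not proven a matching lower bound. We expect single large increments to play the role of rises.

\item What is the optimal exponent for the CREM with a general covariance function, in the range of temperatures covered by \cite{LW}? A natural guess is $\kappa/(\kappa-1)$, with $\kappa$ computed from the largest variance of the increments.
\end{enumerate}

\end{document}
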